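\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Loc}{Loc}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
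\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\homcomplex}{\mathit{Hom}}

\begin{document}

\title{Recollements from a single model structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gillespie obtained a recollement from three injective cotorsion pairs. We show that if the first has a well generated homotopy category, then the other two need not be assumed complete, or even to exist: a thick class gives a recollement exactly when it is closed under homotopy products and coproducts. The same holds for Hovey triples, hereditary or not, in any weakly idempotent complete exact or extriangulated category. The main step is to prove that in a well generated triangulated category, every triangulated subcategory closed under products and coproducts is reflective and coreflective. This uses neither an enhancement nor a large cardinal axiom. An example shows that well generation cannot be omitted.
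\end{abstract}

\maketitle

\section{introduction}

This paper builds on Gillespie's method of producing recollements from cotorsion pairs. His Injective Recollement Theorem~\cite[Theorem~3.4]{G-rec} concerns three injective cotorsion pairs $\cM_i=(\cW_i,\cF_i)$ in a weakly idempotent complete (WIC) exact category $\cA$ with enough injectives. It says that if $\cF_3\subseteq\cF_1$ and $\cW_3\cap\cF_1=\cF_2$, then
\[
\cF_2/{\sim}\ \longrightarrow\ \cF_1/{\sim}\ \longrightarrow\ \cA/\cW_3
\]
is a recollement. The relations among the classes tend to be easy to check. The demanding hypothesis is that the three cotorsion pairs are complete, for it is their approximation sequences that become the adjoint functors. Our aim is to deduce the existence and completeness of $\cM_2$ and $\cM_3$ from closure properties alone.

To illustrate, let $R$ be a ring. In~\cite[Section~6]{G-rec}, Verdier's recollement of the homotopy category $K(R)$ along the exact complexes is derived from the existence of K-projective and K-injective resolutions. The class of exact complexes has three evident properties.
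\begin{itemize}
\item It is thick with respect to degreewise split exact sequences.
\item It contains the pure acyclic complexes.
\item It is closed under direct sums and direct products.
\end{itemize}
By Corollary~\ref{cor-complexes}, \emph{every} class $\cV$ with these properties admits both kinds of resolutions, and gives a recollement $\cV/{\sim}\to K(R)\to K(R)/\cV$. We do not assume that $\cV$ is controlled by a set of complexes. That it is so controlled is part of the conclusion.

The general statement is Theorem~\ref{thm-main}. Let $\cM=(\cQ,\cW,\cR)$ be any Hovey triple in a WIC exact or extriangulated category $\cA$, and let $\cV\supseteq\cW$ be a thick class. These play the roles of $\cM_1$ and $\cW_3$. First, Gillespie's hypothesis, suitably worded, is necessary and sufficient for $\cV/\cW\to\cA/\cW\to\cA/\cV$ to be a recollement. For this $\cM$ need not be injective or hereditary, and $\cA$ need not have enough injectives. Second, and this is the main point, suppose that $\cA/\cW$ is well generated. Then the recollement exists if and only if $\cV$ is closed under products and coproducts in $\cA/\cW$. If $\cA$ has products and coproducts, this just says that $\cQ\cap\cV$ is closed under coproducts and $\cR\cap\cV$ under products. In particular, completeness of $\cM_2$ and $\cM_3$ may then be deleted from the hypotheses of Gillespie's theorem. Section~\ref{sec-applications} applies this to Grothendieck categories and chain complexes. Section~\ref{sec-examples} shows that completeness cannot be deleted in general, even in a Frobenius category with products and coproducts.

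The second assertion rests on Theorem~\ref{thm-reflection}: in any well generated triangulated category, the inclusion of a triangulated subcategory closed under products and coproducts has both adjoints. As far as we know, this is new even for abstract compactly generated categories. The difficulty is that a triangulated category has no filtered homotopy colimits. Proposition~\ref{prop-realization} is our substitute for them.

We now indicate the closest earlier work. Gillespie's theorem grew out of Becker's~\cite{Be}. It was extended to three hereditary abelian model structures in~\cite[Section~3]{G-mock}, and Hu and Zhou~\cite{HZ} obtained recollements from cotorsion pairs in extriangulated categories with enough projectives and injectives. In these results all the complete cotorsion pairs are given. Kelly~\cite[Section~5]{Kelly} starts from two combinatorial model structures and a condition on homotopy products. The first assertion above is close to the correspondences of Saor\'{\i}n and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite[Section~3]{SS} and Nakaoka and Palu~\cite[Theorem~7.10]{NP}, and to the mixing theorems of~\cite{G-book,RF}.

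Theorem~\ref{thm-reflection} is a triangulated counterpart of the reflection theorem of Ad\'amek and Rosick\'y~\cite{AR}, and we take over their strategy of proving closure under pure subobjects. For homotopy categories of stable combinatorial model categories, the adjoints exist under Vop\v{e}nka's principle by~\cite{CGR}. For homotopy categories of presentable stable $\infty$-categories, they can be obtained without that axiom from the $\infty$-categorical reflection theorem of Ragimov and Schlank~\cite{RS}, whose proof uses the enhancement throughout. For compactly generated categories there are characterizations of recollements and of definable subcategories in which closure under purity is assumed; see~\cite{LV,Def}. Finally, describing a recollement by an idempotent ideal of maps between small objects is an idea of Krause~\cite{Kr00,Kr05}, developed further in~\cite{NS}. We use it in the last step of the proof.

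\section{preliminaries: Hovey triples and well generated categories}

Categories have small Hom sets, except possibly for Verdier quotients. Subcategories are full and closed under isomorphisms. Products and coproducts are indexed by sets.

\subsection{Hovey triples}

Throughout, $\cA$ is a WIC exact category or, more generally, a WIC extriangulated category, meaning one that satisfies~\cite[Condition~5.8]{NP}. The latter notion includes all triangulated categories. We write $\Ext^1$ for the extension bifunctor and $A\mono B\epi C$ for a conflation. A reader who prefers exact categories may read ``short exact sequence'' for ``conflation''. Apart from the exact sequences relating $\Hom$ and $\Ext^1$, we need only the following two facts and their duals. Both are instances of the axiom $(\mathrm{ET4})^{\mathrm{op}}$ of~\cite{NP}.
\begin{itemize}
\item[(E1)] Given conflations $K\mono B\epi C$ and $A\mono C\epi S$, let $K\mono P\epi A$ be the pullback of the first along $A\mono C$. Then there is a conflation $P\mono B\epi S$.
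\item[(E2)] Given conflations $K\mono P\epi A$ and $L\mono P'\epi P$, there are conflations $K'\mono P'\epi A$ and $L\mono K'\epi K$.
\end{itemize}

We write $\cX^\perp$ and ${}^\perp\cX$ for the orthogonals of a class $\cX$ with respect to $\Ext^1$. A \emph{cotorsion pair} is a pair $(\cX,\cY)$ with $\cY=\cX^\perp$ and $\cX={}^\perp\cY$. It is \emph{complete} if each object $A$ admits conflations $Y\mono X\epi A$ and $A\mono Y'\epi X'$ with $X,X'\in\cX$ and $Y,Y'\in\cY$. Here $X$ is called a \emph{special precover} of $A$, and $Y'$ a \emph{special preenvelope}. The pair is \emph{cogenerated by a set} if $\cY=\cS^\perp$ for a set $\cS$.

A class is \emph{thick} if it is closed under retracts and has the two out of three property for conflations. A \emph{Hovey triple} $\cM=(\cQ,\cW,\cR)$ consists of classes such that $\cW$ is thick and $(\cQ\cap\cW,\cR)$ and $(\cQ,\cR\cap\cW)$ are complete cotorsion pairs. It determines a model structure~\cite{Hovey,G-exact,NP}. The cofibrations and trivial cofibrations are the inflations with third term in $\cQ$ and $\cQ\cap\cW$ respectively, and the fibrations are described dually. An injective cotorsion pair $(\cW,\cF)$ in the sense of~\cite{G-rec} amounts to a Hovey triple $(\cA,\cW,\cF)$.

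Let $\gamma\colon\cA\to\Ho(\cM)=\cA/\cW$ be the localization at the weak equivalences, and write $[X,Y]$ for the morphisms in $\cA/\cW$. We use two known facts; see~\cite[Section~5 and Theorem~6.20]{NP}, and also~\cite[Proposition~4.4]{G-exact}.
\begin{itemize}
\item[(H1)] The category $\cA/\cW$ is triangulated and $\gamma$ is additive. Each conflation $A\mono B\epi C$ gives an exact triangle $A\to B\to C\to\Sigma A$, and every exact triangle is isomorphic to one of these.
\item[(H2)] If $X\in\cQ$ and $Y\in\cR$, then $\Hom_{\cA}(X,Y)\to[X,Y]$ is onto. Its kernel consists of the maps factoring through an object of $\cQ\cap\cW$.
\end{itemize}

\begin{lemma}\label{lem-thick}
A class $\cV$ is thick in $\cA$ and contains $\cW$ if and only if it is the class of objects of a thick subcategory of $\cA/\cW$. In particular, $\cW$ is the class of zero objects of $\cA/\cW$.
\end{lemma}

\begin{proof}
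The ``if'' part follows from (H1), since objects of $\cW$ vanish in $\cA/\cW$. Conversely, let $\cV\supseteq\cW$ be thick, and suppose $X$ is a retract in $\cA/\cW$ of some $Y\in\cV$. Fibrant and cofibrant replacement do not affect membership in $\cV$, so we may assume $X,Y\in\cQ\cap\cR$. By (H2) there are maps $f\colon X\to Y$ and $g\colon Y\to X$ in $\cA$ such that $1-gf$ factors through some $N\in\cW$. So $X$ is a retract of $Y\oplus N$ in $\cA$, and $X\in\cV$. Thus $\cV$ is closed under isomorphisms and retracts in $\cA/\cW$. By (H1) it is a triangulated subcategory.
\end{proof}

We denote this subcategory by $\cV/\cW$, or simply by $\cV$. The Verdier quotient of $\cA/\cW$ by it is denoted $\cA/\cV$. By (H2), every morphism of $\cA/\cW$ has the form $\gamma(f)$ up to isomorphisms of its source and target. Hence $\cA/\cV$ is the localization of $\cA$ at those maps $f$ for which the cone of $\gamma(f)$ lies in $\cV$.

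\subsection{Recollements}\label{subsec-rec}

For a class $\cV$ in a triangulated category $\cT$, we write $\cV^\circ$ and ${}^\circ\cV$ for its orthogonals with respect to $\Hom_{\cT}$. For a thick subcategory $\cV$, the following are equivalent~\cite[Proposition~4.9.1]{Kr10}.
\begin{itemize}
\item The inclusion $\cV\to\cT$ has a right adjoint.
\item The quotient functor $\cT\to\cT/\cV$ has a right adjoint.
\item Each $A\in\cT$ lies in an exact triangle $V\to A\to Z\to\Sigma V$ with $V\in\cV$ and $Z\in\cV^\circ$.
\end{itemize}
We then call $\cV$ \emph{coreflective}, and the two adjoints are $A\mapsto V$ and $A\mapsto Z$. The dual notion is \emph{reflective}. If $\cV$ is coreflective, then $\cV^\circ$ is reflective, ${}^\circ(\cV^\circ)=\cV$, and $\cV^\circ\simeq\cT/\cV$. The sequence $\cV\to\cT\to\cT/\cV$ is a \emph{recollement} when $\cV$ is both reflective and coreflective.

\subsection{Well generated categories}

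Let $\cT$ be a well generated triangulated category in the sense of Neeman~\cite{Ne01}. So $\cT$ has coproducts and is $\alpha$-compactly generated for some infinite regular cardinal $\alpha$. Its $\alpha$-compact objects form an essentially small triangulated subcategory $\cC$, closed under coproducts of fewer than $\alpha$ objects. We use the following standard properties; see~\cite[Chapters~3, 4 and~8]{Ne01} and~\cite[Theorem~7.2.1]{Kr10}.
\begin{itemize}
\item[(G1)] Every map $c\to\coprod_{i\in I}A_i$ with $c\in\cC$ factors through the coproduct of some maps $c_i\to A_i$, $i\in J$, where $c_i\in\cC$, $J\subseteq I$ and $|J|<\alpha$.
\item[(G2)] The only localizing subcategory containing $\cC$ is $\cT$.
\item[(G3)] $\cT$ has products, and every coproduct preserving exact functor from $\cT$ to a triangulated category has a right adjoint.
\item[(G4)] The localizing subcategory $\Loc(\cS)$ generated by a set $\cS$ is coreflective, and $\cT/\Loc(\cS)$ is well generated.
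\end{itemize}

\section{Bilocalizing subcategories of well generated categories}

In this section $\cT$, $\alpha$ and $\cC$ are as above. When forming sets of maps out of objects of $\cC$, we let those objects range over a skeleton. We fix a \emph{bilocalizing} subcategory $\cY\subseteq\cT$, that is, a triangulated subcategory closed under products and coproducts.

For $A\in\cT$, let $hA$ be the restriction of $\Hom(-,A)$ to $\cC$. By (G2), $hA=0$ implies $A=0$, so $h$ reflects isomorphisms. We call a map $f$ a \emph{phantom} if $hf=0$, and a \emph{pure monomorphism} if $hf$ is injective. In an exact triangle $A\to B\to C\to\Sigma A$, the first map is a phantom exactly when the second is a pure monomorphism.

\subsection{Enlargements and reduced products}

\begin{definition}
An \emph{enlargement} of $Y\in\cY$ is a pure monomorphism $u\colon Y\to Y'$ with $Y'\in\cY$.
\end{definition}

A composite of two enlargements is an enlargement. We never need infinite composites, thanks to the second part of the next lemma.

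\begin{lemma}\label{lem-amalgam}
Let $Y\in\cY$.
\begin{enumerate}
\item A natural transformation $\phi\colon h(\coprod_i A_i)\to hY$ which vanishes on each $hA_i$ is zero.
\item For any set of enlargements $u_i\colon Y\to Y_i$, there is an enlargement $u\colon Y\to Y'$ which factors through every $u_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $x\colon c\to\coprod_i A_i$ with $c\in\cC$. Write $x=yx'$ with $y\colon\coprod_{i\in J}c_i\to\coprod_iA_i$ as in (G1). The source of $y$ lies in $\cC$, and by naturality $\phi(y)$ vanishes on each $c_i$. So $\phi(y)=0$, and $\phi(x)=\phi(y)x'=0$.

For (2), complete $u_i$ to an exact triangle $Z_i\xrightarrow{v_i}Y\xrightarrow{u_i}Y_i\to\Sigma Z_i$. Then $Z_i\in\cY$ and $v_i$ is a phantom. By (1), the induced map $v\colon\coprod_iZ_i\to Y$ is a phantom. So the map $u\colon Y\to Y'$ to the cone of $v$ is an enlargement. It factors through $u_i$ because $uv_i=0$.
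\end{proof}

For a set $E$, let $\Lambda(E)$ be the set of subsets of $E$ of cardinality less than $\alpha$. The next lemma provides a weak form of reduced product inside $\cY$.

\begin{lemma}\label{lem-reduced}
Let $(Y_s)_{s\in\Lambda(E)}$ be a family in $\cY$. There is a map $q\colon\prod_sY_s\to Y'$, with $Y'\in\cY$, having the following property. For $c\in\cC$ and $x=(x_s)\colon c\to\prod_sY_s$, we have $qx=0$ if and only if there is $t\in\Lambda(E)$ such that $x_s=0$ for all $s\supseteq t$.
\end{lemma}

\begin{proof}
For $t\in\Lambda(E)$, the product $P_t=\prod_{s\not\supseteq t}Y_s$ is a direct summand of $P=\prod_sY_s$. Let $q\colon P\to Y'$ be the map to the cone of $\coprod_tP_t\to P$. Then $Y'\in\cY$. If $x_s=0$ for all $s\supseteq t$, then $x$ factors through $P_t$, so $qx=0$. Conversely, if $qx=0$, then by (G1) the map $x$ factors through $\coprod_{t\in J}P_t\to P$ for some $J$ with $|J|<\alpha$. Since $\alpha$ is regular, the union $t_0$ of the members of $J$ lies in $\Lambda(E)$. We have $x_s=0$ for all $s\supseteq t_0$.
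\end{proof}

\begin{lemma}\label{lem-extension}
Let $A\xrightarrow{a}B\xrightarrow{b}C\to\Sigma A$ be an exact triangle and let $Y\in\cY$. Suppose $\phi\colon hB\to hY$ is a natural transformation with $\phi\circ ha=0$. Then there are an enlargement $u\colon Y\to Y'$ and a natural transformation $\psi\colon hC\to hY'$ with $\psi\circ hb=hu\circ\phi$.
\end{lemma}

\begin{proof}
Let $F$ be the coproduct of the sources of all maps from objects of $\cC$ to $C$, and let $p\colon F\to C$ be the canonical map. Then $hp$ is surjective. Let $E$ be the set of all pairs
\[
e=(r_e\colon d_e\to F,\ \ y_e\colon d_e\to B)\qquad\text{with } d_e\in\cC \text{ and } pr_e=by_e.
\]
We claim that for each $s\in\Lambda(E)$ there is a map $f_s\colon F\to Y$ with $f_sr_e=\phi(y_e)$ for all $e\in s$.

Put $d=\coprod_{e\in s}d_e\in\cC$, and let $r\colon d\to F$ and $y\colon d\to B$ be the induced maps. By (G1), $r$ is the composite of a map $r'\colon d\to c$ with the inclusion of a subcoproduct $c\in\cC$ of $F$. Choose an exact triangle $d'\xrightarrow{k}d\xrightarrow{r'}c\to\Sigma d'$ in $\cC$. Since $byk=prk=0$, the map $yk$ factors through $a$. Hence $\phi(y)k=\phi(yk)=0$, and so $\phi(y)=f'r'$ for some $f'\colon c\to Y$. The composite of the projection $F\to c$ with $f'$ is the required $f_s$.

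Now apply Lemma~\ref{lem-reduced} to the constant family $Y_s=Y$, obtaining $q\colon\prod_sY\to Y'$. Let $u$ be the composite of the diagonal with $q$. By that lemma $u$ is an enlargement. Let $f=q\circ(f_s)_s\colon F\to Y'$. For each $e\in E$, the family $(f_sr_e-\phi(y_e))_s$ vanishes for $s\supseteq\{e\}$. Therefore
\[
fr_e=u\,\phi(y_e)\qquad\text{for all }e\in E.
\]
The equations with $y_e=0$ say that $hf$ vanishes on the kernel of $hp$. So $hf=\psi\circ hp$ for some $\psi\colon hC\to hY'$. Given any $y\colon d\to B$ with $d\in\cC$, choose $r$ with $pr=by$. Then $\psi(by)=fr=u\,\phi(y)$, as desired.
\end{proof}

\subsection{Realizing natural transformations}

In general $h$ is neither full nor faithful. We show that for maps into $\cY$, both failures are repaired by an enlargement.

\begin{proposition}\label{prop-realization}
Let $A\in\cT$ and $Y\in\cY$.
\begin{enumerate}
\item For every natural transformation $\phi\colon hA\to hY$, there are an enlargement $u\colon Y\to Y'$ and a map $f\colon A\to Y'$ with $hf=hu\circ\phi$.
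\item For every phantom $f\colon A\to Y$, there is an enlargement $u\colon Y\to Y'$ with $uf=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $A$ \emph{good} if (1) and (2) hold for all $Y\in\cY$. Objects of $\cC$ are good by the Yoneda lemma. The good objects are closed under $\Sigma^{\pm1}$, since $\cC$ and $\cY$ are. By (G2) it remains to show that they are closed under coproducts and extensions.

Let $A=\coprod_iA_i$ with each $A_i$ good. Given $\phi\colon hA\to hY$, apply (1) to its restrictions $\phi_i$ to the $hA_i$. By Lemma~\ref{lem-amalgam}(2) we may use the same enlargement $u\colon Y\to Y'$ for all $i$. This gives maps $f_i\colon A_i\to Y'$ with $hf_i=hu\circ\phi_i$. The induced $f\colon A\to Y'$ satisfies $hf=hu\circ\phi$ by Lemma~\ref{lem-amalgam}(1). Likewise, if $f\colon A\to Y$ is a phantom, then a single enlargement kills its restrictions to all the $A_i$, and hence kills $f$. So $A$ is good.

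Next let $A\xrightarrow{a}B\xrightarrow{b}C\xrightarrow{w}\Sigma A$ be an exact triangle with $A$ and $C$ good. By \emph{enlarging} we mean replacing $Y$ by the target of an enlargement $u$, and composing all maps into $Y$ and $hY$ with $u$ and $hu$. We may do this finitely many times.

To prove (1) for $B$, take $\phi\colon hB\to hY$. Since $A$ is good, after enlarging we have $\phi\circ ha=hk$ for some $k\colon A\to Y$. The map $k\circ\Sigma^{-1}w$ is a phantom, because $a\circ\Sigma^{-1}w=0$. Since $\Sigma^{-1}C$ is good, after enlarging this map is zero. So $k=fa$ for some $f\colon B\to Y$, and $(\phi-hf)\circ ha=0$. By Lemma~\ref{lem-extension}, after enlarging we have $\phi-hf=\psi\circ hb$ for some $\psi\colon hC\to hY$. Since $C$ is good, after enlarging $\psi=hg$. Then $\phi=h(f+gb)$.

To prove (2) for $B$, take a phantom $f\colon B\to Y$. Since $A$ is good, after enlarging we have $fa=0$. So $f=gb$ for some $g\colon C\to Y$, and $hg\circ hb=0$. Apply Lemma~\ref{lem-extension} to the rotated triangle. After enlarging, $hg=\psi\circ hw$ for some $\psi\colon h\Sigma A\to hY$. Since $\Sigma A$ is good, after enlarging $\psi=hk$. Now $g-kw$ is a phantom out of the good object $C$, so after a last enlargement $g=kw$. Then $f=kwb=0$.
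\end{proof}

\subsection{The ideal of a bilocalizing subcategory}

Call a map $g\colon c\to A$ with $c\in\cC$ \emph{$\cY$-null} if $tg=0$ for every map $t\colon A\to Y$ with $Y\in\cY$. Let $\cI$ be the ideal of $\cC$ formed by the $\cY$-null maps between objects of $\cC$.

Given $A\in\cT$, choose for each $g\colon c\to A$ that is not $\cY$-null a map $t_g\colon A\to Y_g$ with $Y_g\in\cY$ and $t_gg\neq0$. These combine to a map
\[
\eta_A\colon A\to Y_A=\prod_gY_g\in\cY.
\]
By construction, a map $g\colon c\to A$ with $c\in\cC$ is $\cY$-null if and only if $\eta_Ag=0$.

\begin{lemma}\label{lem-null}
Every $\cY$-null map $g\colon c\to A$ factors as $c\xrightarrow{j}c'\to A$ with $j\in\cI$.
\end{lemma}

\begin{proof}
Suppose $g$ has no such factorization. Let $F$ be the coproduct of the sources of all maps from objects of $\cC$ to $A$. Let $p\colon F\to A$ be the canonical map, and let $\iota\colon c\to F$ be the inclusion of the summand indexed by $g$. Let $E$ be the set of maps $r_e\colon d_e\to F$ with $d_e\in\cC$ and $pr_e=0$.

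Fix $s\in\Lambda(E)$ and put $d=\coprod_{e\in s}d_e$. The induced map $d\to F$ factors through a subcoproduct $c''\in\cC$ of $F$, which we may take to contain the summand indexed by $g$. Form an exact triangle $d\to c''\xrightarrow{m}c'\to\Sigma d$ in $\cC$. The restriction of $p$ to $c''$ factors through $m$. So $g$ factors through the composite $j\colon c\to c''\xrightarrow{m}c'$. By assumption $j\notin\cI$, so there is a map $t\colon c'\to Y_s$ with $Y_s\in\cY$ and $tj\ne0$. Let $f_s\colon F\to Y_s$ be the projection onto $c''$ followed by $tm$. Then $f_s\iota\neq0$, and $f_sr_e=0$ for all $e\in s$.

Take $q\colon\prod_sY_s\to Y$ as in Lemma~\ref{lem-reduced}, and put $f=q\circ(f_s)_s$. Then $f\iota\neq0$, and $fr_e=0$ for all $e\in E$. Hence $hf=\phi\circ hp$ for a natural transformation $\phi\colon hA\to hY$, and $\phi(g)=f\iota\neq0$. Proposition~\ref{prop-realization} gives an enlargement $u\colon Y\to Y'$ and a map $k\colon A\to Y'$ with $kg=u\,\phi(g)\neq0$. So $g$ is not $\cY$-null.
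\end{proof}

\begin{proposition}\label{prop-ideal}
An object $A$ lies in $\cY$ if and only if $\Hom(j,A)=0$ for all $j\in\cI$.
\end{proposition}

\begin{proof}
Let $\overline{\cY}$ be the class of objects satisfying this condition. Clearly $\cY\subseteq\overline{\cY}$. Let $A\in\overline{\cY}$. By Lemma~\ref{lem-null}, every $\cY$-null map into $A$ is zero, so $\eta_A$ is a pure monomorphism. Thus in the exact triangle
\[
\Sigma^{-1}Y_A\to A_1\xrightarrow{v_0}A\xrightarrow{\eta_A}Y_A
\]
the map $v_0$ is a phantom. It follows that $hA_1$ is a quotient of $h\Sigma^{-1}Y_A$, and hence $A_1\in\overline{\cY}$. Repeating this, we get a tower of phantoms $v_n\colon A_{n+1}\to A_n$, with $A_0=A$, whose cones lie in $\cY$.

By the octahedral axiom, the maps with cone in $\cY$ have the two out of three property. They are also closed under products, since a product of exact triangles is exact. So the composites $w_n\colon A_n\to A$ have cones in $\cY$, and so does their product $w\colon\prod_{n\geq0}A_n\to\prod_{n\geq0}A$.

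Let $\sigma$ and $\tau$ be the endomorphisms of $\prod_nA_n$ and $\prod_nA$ whose $n$th components are $v_n\circ\mathrm{pr}_{n+1}$ and $\mathrm{pr}_{n+1}$. Then
\[
(1-\tau)\,w=w\,(1-\sigma).
\]
Since $\sigma$ is a phantom and $h$ reflects isomorphisms, $1-\sigma$ is invertible. Therefore the cone of $1-\tau$ lies in $\cY$. But $1-\tau$ is a split epimorphism whose kernel is the diagonal copy of $A$, so this cone is $\Sigma A$. Hence $A\in\cY$.
\end{proof}

\begin{lemma}\label{lem-idempotent}
Every map in $\cI$ is a composite of two maps in $\cI$.
\end{lemma}

\begin{proof}
Let $j\colon c\to c'$ be in $\cI$. Form exact triangles
\[
K\xrightarrow{k}c'\xrightarrow{\eta_{c'}}Y_{c'}\to\Sigma K,\qquad
L\xrightarrow{l}K\xrightarrow{\eta_K}Y_K\to\Sigma L.
\]
The cone of $kl$ lies in $\cY$ and $j$ is $\cY$-null, so $j=klx$ for some $x\colon c\to L$. Since $\eta_Klx=0$, the map $lx$ is $\cY$-null. By Lemma~\ref{lem-null}, $lx=gj'$ with $j'\colon c\to c''$ in $\cI$ and $g\colon c''\to K$. Finally $kg\in\cI$, because $\eta_{c'}kg=0$. So $j=(kg)j'$ is the desired factorization.
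\end{proof}

Recall that the homotopy colimit of a sequence $c_0\to c_1\to\cdots$ is the cone of $1-\sigma\colon\coprod_nc_n\to\coprod_nc_n$, where $\sigma$ is induced by the maps of the sequence.

\begin{theorem}[Reflection Theorem]\label{thm-reflection}
Let $\cT$ be an $\alpha$-compactly generated triangulated category, and let $\cY$ be a triangulated subcategory closed under products and coproducts. Then $\cY\to\cT\to\cT/\cY$ is a recollement. Moreover, $\cY$ is well generated, and $\cY=\cS^\circ$ for a set $\cS$, closed under $\Sigma^{\pm1}$, of homotopy colimits of sequences of $\alpha$-compact objects.
\end{theorem}

\begin{proof}
Let $j\colon c_0\to c'$ be in $\cI$, and put $k_0=j$. Using Lemma~\ref{lem-idempotent} repeatedly, write $k_n=k_{n+1}j_n$ with $j_n\colon c_n\to c_{n+1}$ and $k_{n+1}\colon c_{n+1}\to c'$ in $\cI$. Let $s_j$ be the homotopy colimit of the sequence $(j_n)$. The maps $k_n$ are compatible, so $j$ factors through $s_j$. For every $Y\in\cY$, the map $1-\sigma$ induces the identity on $\Hom(\coprod_nc_n,Y)$, because each $j_n$ is $\cY$-null. As $\cY$ is closed under $\Sigma^{\pm1}$, we get $s_j\in{}^\circ\cY$.

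Let $\cS$ consist of all shifts of the $s_j$. We have just seen that $\cY\subseteq\cS^\circ$. If $A\in\cS^\circ$, then $\Hom(j,A)=0$ for each $j\in\cI$, since $j$ factors through $s_j$. So $A\in\cY$ by Proposition~\ref{prop-ideal}. Thus $\cY=\cS^\circ=\Loc(\cS)^\circ$. By (G4), $\cY$ is reflective and $\cY\simeq\cT/\Loc(\cS)$ is well generated. The inclusion $\cY\to\cT$ preserves coproducts, so it has a right adjoint by (G3) applied to $\cY$.
\end{proof}

\begin{remark}
If $\alpha$ is uncountable, the objects of $\cS$ are themselves $\alpha$-compact. If $\alpha=\aleph_0$, they cannot always be chosen compact, by Keller's counterexample to the telescope conjecture~\cite{Keller}. So the bound on their size is sharp.
\end{remark}

\section{Recollements from a Hovey triple}

We now fix a Hovey triple $\cM=(\cQ,\cW,\cR)$ in $\cA$. The orthogonals $\cV^\circ$ and ${}^\circ\cV$ are taken in $\cA/\cW$. If $\cV\supseteq\cW$ is thick, then by Lemma~\ref{lem-thick} they are again thick classes containing $\cW$.

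\subsection{Cotorsion pairs and adjoints}

The results of this subsection are close to those in~\cite[Section~7]{NP}. We include proofs, since some care is needed when $\cM$ is not hereditary.

\begin{lemma}\label{lem-ext}
If $X\in\cQ$, $Y\in\cR$ and $[X,\Sigma Y]=0$, then $\Ext^1(X,Y)=0$.
\end{lemma}

\begin{proof}
Choose a conflation $Y\mono J\epi Y'$ with $J\in\cR\cap\cW$. Then $Y'\cong\Sigma Y$ in $\cA/\cW$. Since $\Ext^1(X,J)=0$, each element of $\Ext^1(X,Y)$ is the pullback of this conflation along some $f\colon X\to Y'$. It suffices to factor $f$ through an object of $\cQ\cap\cW={}^\perp\cR$.

Choose conflations $Y'\overset{j}{\mono}Y''\epi S$ and $K\mono N\epi Y''$ with $Y'',K\in\cR$ and $S,N\in\cQ\cap\cW$. Let $K\mono P\epi Y'$ be the pullback of the second along $j$. By (E1), $P\in\cW$. We have $[X,Y'']=0$, so by (H2) the map $jf$ factors through an object of $\cQ\cap\cW$. Hence the pullback of $K\mono N\epi Y''$ along $jf$ splits, which means that $f$ lifts to $P$. Finally, choose a conflation $L\mono P'\epi P$ with $P'\in\cQ$ and $L\in\cR\cap\cW$. Then $P'\in\cQ\cap\cW$, and $f$ lifts further to $P'$ because $\Ext^1(X,L)=0$.
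\end{proof}

\begin{lemma}\label{lem-perp}
If $\cV\supseteq\cW$ is thick, then $(\cQ\cap\cV)^\perp=\cR\cap\cV^\circ$ and ${}^\perp(\cR\cap\cV)=\cQ\cap{}^\circ\cV$.
\end{lemma}

\begin{proof}
The two statements are dual, so we prove the first. Lemma~\ref{lem-ext} gives the containment $\supseteq$. Let $Y\in(\cQ\cap\cV)^\perp$. Then $Y\in(\cQ\cap\cW)^\perp=\cR$. Given $X\in\cQ\cap\cV$, choose a conflation $X\mono J\epi X'$ with $J\in\cW$ and $X'\in\cQ$. Then $X'\in\cQ\cap\cV$, so every map $X\to Y$ extends to $J$. By (H2), $[X,Y]=0$. Every object of $\cV$ is isomorphic in $\cA/\cW$ to such an $X$, so $Y\in\cV^\circ$.
\end{proof}

\begin{proposition}\label{prop-localization}
Let $\cV\supseteq\cW$ be thick, and put $\cZ=\cV^\circ$. The following are equivalent.
\begin{enumerate}
\item $\cV$ is coreflective in $\cA/\cW$.
\item $(\cQ\cap\cV,\cR\cap\cZ)$ is a complete cotorsion pair.
\item There is a complete cotorsion pair $(\cX,\cY)$ with $\cQ\cap\cV\subseteq\cX\subseteq\cV$.
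\end{enumerate}
In this case $(\cQ,\cV,\cR\cap\cZ)$ and $(\cQ\cap\cV,\cZ,\cR)$ are Hovey triples. Their weak equivalences are the maps whose cones in $\cA/\cW$ lie in $\cV$ and in $\cZ$, respectively.
\end{proposition}

\begin{proof}
Clearly (2) implies (3). If (3) holds, then $\cY\subseteq\cZ$ by Lemma~\ref{lem-perp}. A special precover $Y\mono X\epi A$ then gives an exact triangle $X\to A\to\Sigma Y\to\Sigma X$ with $X\in\cV$ and $\Sigma Y\in\cZ$. This proves (1).

Assume (1). Then ${}^\circ\cZ=\cV$, so Lemma~\ref{lem-perp}, applied to $\cV$ and to $\cZ$, shows that the pair in (2) is a cotorsion pair. We construct a special precover of an object $A$; special preenvelopes are obtained dually. Choose a conflation $A\mono A'\epi S$ with $A'\in\cR$ and $S\in\cW$. Choose an exact triangle $X\to A'\to Z\to\Sigma X$ with $X\in\cQ\cap\cV$ and $Z\in\cZ$. By (H2) its first map comes from a map in $\cA$. Factor that map as a trivial cofibration $X\to B$ followed by a fibration $B\to A'$. We get a conflation $K\mono B\epi A'$ with $B\in\cV$ and $K\in\cR$. Also $K\in\cZ$, since $K\cong\Sigma^{-1}Z$ in $\cA/\cW$. By (E1), there is a conflation $K\mono P\epi A$ with $P\in\cV$. Choose $L\mono P'\epi P$ with $P'\in\cQ$ and $L\in\cR\cap\cW$. Then $P'\in\cQ\cap\cV$, and (E2) gives a conflation $K'\mono P'\epi A$ with $K'\in\cR\cap\cZ$. This proves (2).

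Since $\cV\cap\cZ=\cW$, the cotorsion pairs of each of the two triples are the pair in (2) and one of the pairs of $\cM$. So both are Hovey triples. The first has the same cofibrations and trivial fibrations as $\cM$. Factor a map as $f=pi$, where $p$ is a trivial fibration and $i$ is a cofibration with third term $C\in\cQ$. Then $f$ is a weak equivalence for the first triple if and only if $i$ is, that is, if and only if $C\in\cV$. By (H1), $C$ is the cone of $\gamma(f)$. The argument for the second triple is dual.
\end{proof}

\subsection{The recollement theorem}

Following~\cite{G-rec}, for a Hovey triple $\cM'=(\cQ',\cW',\cR')$ we let $\mathrm{E}(\cM')$ and $\mathrm{C}(\cM')$ denote passage to a special preenvelope and to a special precover for the pair $(\cQ'\cap\cW',\cR')$.

\begin{theorem}[Recollement Theorem]\label{thm-main}
Let $\cM=(\cQ,\cW,\cR)$ be a Hovey triple in a WIC exact or extriangulated category $\cA$, and let $\cV\supseteq\cW$ be a thick class. Consider the following conditions.
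\begin{enumerate}
\item $\cV/\cW\to\cA/\cW\to\cA/\cV$ is a recollement.
\item There are Hovey triples $(\cQ,\cW_2,\cR_2)$ and $(\cQ,\cV,\cR_3)$ with $\cR_2=\cR\cap\cV$.
\item There are Hovey triples $(\cQ_2,\cW'_2,\cR)$ and $(\cQ_3,\cV,\cR)$ with $\cQ_2=\cQ\cap\cV$.
\item There are complete cotorsion pairs $(\cX,\cY)$ and $(\cX',\cY')$ with
\[
\cQ\cap\cV\subseteq\cX\subseteq\cV\qquad\text{and}\qquad\cR\cap\cV\subseteq\cY'\subseteq\cV.
\]
\item There are cotorsion pairs as in \textup{(4)}, not assumed to be complete.
\item $\cV$ is closed under all products and coproducts that exist in $\cA/\cW$.
\end{enumerate}
Then the following statements hold.
\begin{enumerate}
\item[(a)] Conditions \textup{(1)--(4)} are equivalent. They imply \textup{(5)}, which implies \textup{(6)}.
\item[(b)] If $\cA/\cW$ is well generated, then all six conditions are equivalent. More generally, this is so if $\cV$ contains a thick class $\cV_0\supseteq\cW$ which satisfies \textup{(1)} and for which $\cA/\cV_0$ is well generated.
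\item[(c)] If $\cA$ has products and coproducts, then \textup{(6)} holds if and only if $\cQ\cap\cV$ is closed under coproducts in $\cA$ and $\cR\cap\cV$ is closed under products in $\cA$.
\item[(d)] Suppose \textup{(1)} holds, and put $\cU={}^\circ\cV$ and $\cZ=\cV^\circ$. Then the triples in \textup{(2)} and \textup{(3)} are unique. They are, in order,
\begin{align*}
\cM_2&=(\cQ,\cU,\cR\cap\cV), & \cM_3&=(\cQ,\cV,\cR\cap\cZ),\\
\cM/\cM_3&=(\cQ\cap\cV,\cZ,\cR), & \cM/\cM_2&=(\cQ\cap\cU,\cV,\cR).
\end{align*}
The identity functor gives left Quillen equivalences $\cM/\cM_2\to\cM_3$ and $\cM/\cM_3\to\cM_2$. We have $\Ho(\cM_2)\simeq\cV/\cW$ and $\Ho(\cM_3)=\cA/\cV$, and the recollement is as follows, with the left adjoints on top.
\[
\begin{tikzcd}[column sep=6em]
\cV/\cW \arrow[r]
& \cA/\cW \arrow[r]
  \arrow[l,bend right=35,"\mathrm{E}(\cM_2)"']
  \arrow[l,bend left=35,"\mathrm{C}(\cM_3)"]
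& \cA/\cV
  \arrow[l,bend right=35,"\mathrm{C}(\cM_2)"']
  \arrow[l,bend left=35,"\mathrm{E}(\cM_3)"]
\end{tikzcd}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\cT=\cA/\cW$.

We begin with (a). If (1) holds, then $\cV$ and $\cU$ are coreflective and $\cU^\circ=\cV$. Applying Proposition~\ref{prop-localization} to $\cV$ and to $\cU$ produces the four Hovey triples listed in (d). So (1) implies (2) and (3). Each of (2) and (3) supplies complete cotorsion pairs with $\cX=\cQ\cap\cV$ and $\cY'=\cR\cap\cV$, and so implies (4). Proposition~\ref{prop-localization} and its dual show that (4) implies (1). Trivially (4) implies (5).

Assume (5). By Lemma~\ref{lem-perp}, $\cY\subseteq(\cQ\cap\cV)^\perp=\cR\cap\cV^\circ$. The same lemma, applied to $\cV^\circ$, then gives
\[
\cQ\cap{}^\circ(\cV^\circ)={}^\perp(\cR\cap\cV^\circ)\subseteq{}^\perp\cY=\cX\subseteq\cV.
\]
Every object of $\cT$ is isomorphic to one in $\cQ$, so $\cV={}^\circ(\cV^\circ)$. Hence $\cV$ is closed under coproducts in $\cT$. Dually, it is closed under products. This proves (6).

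For (b), we must show that (6) implies (1). If $\cT$ is well generated, this is Theorem~\ref{thm-reflection}. In the general case, the quotient functor $\pi\colon\cT\to\cT_0=\cA/\cV_0$ has a left adjoint $\lambda$ and a right adjoint $\rho$, with $\pi\lambda\cong1\cong\pi\rho$. The image $\overline{\cV}$ of $\cV$ is a thick subcategory of $\cT_0$, and $\pi^{-1}(\overline{\cV})=\cV$. Therefore $\overline{\cV}=\lambda^{-1}(\cV)=\rho^{-1}(\cV)$. Since $\lambda$ preserves coproducts and $\rho$ preserves products, (6) shows that $\overline{\cV}$ is bilocalizing. By Theorem~\ref{thm-reflection}, the functor $\cT_0\to\cT_0/\overline{\cV}=\cA/\cV$ has both adjoints. So does its composite with $\pi$, and (1) follows.

For (c), let $X=\coprod_iX_i$ be a coproduct in $\cA$ of objects of $\cQ$. Consider a conflation $L\mono B\epi X$ with $L\in\cR\cap\cW$. Each inclusion $X_i\to X$ lifts to $B$, so the conflation splits. Hence $X\in\cQ$. Next let $Y\in\cR$, and choose $K\mono N\epi Y$ with $N\in\cQ\cap\cW$ and $K\in\cR$. A map into $Y$ factors through an object of $\cQ\cap\cW$ if and only if it lifts to $N$. So by (H2), the functor $[-,Y]$ agrees on $\cQ$ with the cokernel of $\Hom_{\cA}(-,N)\to\Hom_{\cA}(-,Y)$. This gives $[X,Y]\cong\prod_i[X_i,Y]$. Thus coproducts in $\cT$ exist, and are computed as coproducts in $\cA$ of cofibrant replacements. This and its dual prove (c).

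We turn to (d). A Hovey triple is determined by its cofibrant and fibrant classes, since these determine both cotorsion pairs and hence the model structure. As $\cR_3=(\cQ\cap\cV)^\perp$ and $\cQ_3={}^\perp(\cR\cap\cV)$, all four triples are unique. The description of the weak equivalences in Proposition~\ref{prop-localization} gives $\Ho(\cM_3)=\cA/\cV$ and $\Ho(\cM_2)=\cA/\cU\simeq\cU^\circ=\cV/\cW$.

Both identity functors preserve cofibrant and trivially cofibrant objects, so they are left Quillen. The first is a Quillen equivalence because $\cM/\cM_2$ and $\cM_3$ have the same weak equivalences. For the second, let $f\colon X\to Y$ be a map with $X\in\cQ\cap\cV$ and $Y\in\cR\cap\cV$. Its cone lies in $\cV$, and $\cV\cap\cZ=\cW=\cV\cap\cU$. So $f$ is a weak equivalence in $\cM/\cM_3$ if and only if it is one in $\cM_2$, as required.

Finally, by (H1), the approximation conflations of the pairs $(\cQ\cap\cU,\cR\cap\cV)$ and $(\cQ\cap\cV,\cR\cap\cZ)$ rotate to the exact triangles of Subsection~\ref{subsec-rec} for $\cU$ and for $\cV$. These triangles compute the four adjoints.
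\end{proof}

\begin{remark}
In~\cite{G-rec,G-mock} one assumes $\cR_3\subseteq\cR$ rather than $\cW\subseteq\cV$. Given a Hovey triple $(\cQ,\cV,\cR_3)$, the former implies the latter. Indeed, it gives $\cQ\cap\cW={}^\perp\cR\subseteq{}^\perp\cR_3\subseteq\cV$, while $\cR\cap\cW=\cQ^\perp\subseteq\cV$. Each $A\in\cW$ has a conflation $L\mono N\epi A$ with $L\in\cR\cap\cW$ and $N\in\cQ\cap\cW$, so $A\in\cV$. Thus the implication (2)$\Rightarrow$(1), with part (d), recovers~\cite[Theorem~3.4]{G-rec} when $\cQ=\cA$, and the right recollement theorem of~\cite{G-mock} in the hereditary abelian case. Their duals are recovered from (3)$\Rightarrow$(1). At the other extreme, if $\cA$ is triangulated and $\cM=(\cA,0,\cA)$, then (b) returns the recollement of Theorem~\ref{thm-reflection}.
\end{remark}

In Gillespie's original setting, the theorem removes two completeness hypotheses.

\begin{corollary}
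Let $(\cW_1,\cF_1)$ be an injective cotorsion pair such that $\cF_1/{\sim}$ is well generated. Let $(\cW_2,\cF_2)$ and $(\cW_3,\cF_3)$ be arbitrary cotorsion pairs with $\cW_3$ thick, $\cF_3\subseteq\cF_1$ and $\cW_3\cap\cF_1=\cF_2$. Then both are complete, both are injective cotorsion pairs, and $\cF_2/{\sim}\to\cF_1/{\sim}\to\cA/\cW_3$ is a recollement.
\end{corollary}

\begin{proof}
Take $\cM=(\cA,\cW_1,\cF_1)$ and $\cV=\cW_3\supseteq\cW_1$, so that $\cA/\cW_1\simeq\cF_1/{\sim}$. Condition (5) holds, and hence so do (1) and (2). The triples in (2) must be $(\cA,\cW_2,\cF_2)$ and $(\cA,\cW_3,\cF_3)$, since either class of a cotorsion pair determines the other.
\end{proof}

The smallness conditions that one would normally verify in order to prove completeness also turn out to be automatic.

\begin{corollary}\label{cor-set}
Suppose $\cA/\cW$ is $\alpha$-compactly generated, and that a skeleton of its $\alpha$-compact objects has $\kappa$ morphisms. Then there are at most $2^\kappa$ thick classes $\cV\supseteq\cW$ giving a recollement, and they are closed under arbitrary intersections. If the two cotorsion pairs of $\cM$ are cogenerated by sets, then so are those of all four triples in Theorem~\ref{thm-main}\textup{(d)}.
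\end{corollary}

\begin{proof}
By Proposition~\ref{prop-ideal}, $\cV$ is determined by a set of morphisms of the skeleton. Condition (6) is preserved by intersections.

For the last claim, we must show that $\cR\cap\cV$ and $\cR\cap\cZ$ are right $\Ext^1$-orthogonals of sets. By Theorem~\ref{thm-reflection}, each of $\cV$ and $\cZ$ has the form $\cS^\circ$ for a set $\cS$ closed under $\Sigma^{\pm1}$ up to isomorphism. (For $\cZ$, take generators of the well generated category $\cV$.) We may assume $\cS\subseteq\cQ$. Adding cofibrant representatives of suspensions, we may also assume that each $X\in\cS$ has a conflation $X\mono J\epi X'$ with $J\in\cW$ and $X'\in\cS$. If $\cR=\cS_0^\perp$, the proof of Lemma~\ref{lem-perp} now gives $\cR\cap\cS^\circ=(\cS_0\cup\cS)^\perp$.
\end{proof}

\section{Recollements for Grothendieck categories and chain complexes}\label{sec-applications}

The homotopy category of a stable combinatorial model category is well generated~\cite[Proposition~6.10]{Ro}. This applies to every cofibrantly generated abelian model structure on a Grothendieck category; see also~\cite{G-book}. So Theorem~\ref{thm-main} and Corollary~\ref{cor-set} give the following.

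\begin{corollary}
Let $(\cQ,\cW,\cR)$ be a cofibrantly generated abelian model structure on a Grothendieck category, hereditary or not. A thick class $\cV\supseteq\cW$ gives a recollement if and only if $\cQ\cap\cV$ is closed under coproducts and $\cR\cap\cV$ is closed under products. Such classes form a set, and each gives the four abelian model structures of Theorem~\ref{thm-main}\textup{(d)}.
\end{corollary}

Next, for a WIC additive category $\cB$, let $\Ch(\cB)_{dw}$ be the category of chain complexes with the degreewise split exact structure. It is a WIC Frobenius category. It carries a Hovey triple in which every complex is fibrant and cofibrant and the trivial objects are the contractible complexes. The homotopy category is $K(\cB)$, and $\Ext^1(X,Y)\cong[X,\Sigma Y]$; see~\cite[Sections~2 and~4]{G-rec}. Here condition (4) of Theorem~\ref{thm-main} says that $({}^\perp\cV,\cV)$ and $(\cV,\cV^\perp)$ are complete cotorsion pairs. In Gillespie's terminology, $({}^\perp\cV,\cV,\cV^\perp)$ is a \emph{localizing cotorsion triple}.

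The category $K(\cB)$ is usually not well generated. Nevertheless, the general form of Theorem~\ref{thm-main}(b) applies to complexes of modules and to complexes of flat modules.

\begin{corollary}\label{cor-complexes}
Let $R$ be a ring, and let $\cV$ be a thick class in $\Ch(R)_{dw}$ containing the pure acyclic complexes. The following are equivalent.
\begin{enumerate}
\item $\cV/{\sim}\to K(R)\to K(R)/\cV$ is a recollement.
\item $({}^\perp\cV,\cV,\cV^\perp)$ is a localizing cotorsion triple.
\item $\cV$ is closed under direct sums and direct products.
\end{enumerate}
\end{corollary}

\begin{proof}
The class $\cV_0$ of pure acyclic complexes is reflective and coreflective in $K(R)$, and the pure derived category $K(R)/\cV_0$ is compactly generated; see~\cite{Kr12} and~\cite[Section~5]{St}. Now apply parts (b) and (c) of Theorem~\ref{thm-main}.
\end{proof}

The class $\cF$ of flat $R$-modules need not be closed under products, but the criterion in terms of cotorsion pairs remains available.

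\begin{corollary}
Let $R$ be a ring, and let $\cV$ be a thick class in $\Ch(\cF)_{dw}$ containing the class $\widetilde{\cF}$ of pure acyclic complexes of flat modules. If $({}^\perp\cV,\cV)$ and $(\cV,\cV^\perp)$ are cotorsion pairs, then both are complete, and $\cV/{\sim}\to K(\cF)\to K(\cF)/\cV$ is a recollement.
\end{corollary}

\begin{proof}
By Neeman's recollement, recovered in~\cite[Section~7]{G-rec}, the class $\widetilde{\cF}$ is reflective and coreflective in $K(\cF)$. The quotient is equivalent to the homotopy category of complexes of projectives, which is well generated~\cite[Theorem~1.1]{Ne08}. Apply Theorem~\ref{thm-main}(b) with $\cV_0=\widetilde{\cF}$.
\end{proof}

\section{Failure of completeness in $\Ch(\cB)_{dw}$}\label{sec-examples}

One would like part (b) of Theorem~\ref{thm-main} to hold whenever $\cA$ has products and coproducts. We finish by showing that it does not.

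\begin{proposition}
There is a WIC Frobenius category with products and coproducts, and a thick class $\cV$ in it containing the injectives, such that $({}^\perp\cV,\cV)$ and $(\cV,\cV^\perp)$ are cotorsion pairs but neither is complete. In the stable category, $\cV$ is neither reflective nor coreflective.
\end{proposition}

\begin{proof}
Fix a field $k$. We define an additive category $\cB$. An object $A$ consists of a vector space $A_*$ and a vector space $A_\xi$ for each ordinal $\xi$, with $A_\xi=0$ for all large $\xi$. A morphism $f\colon A\to B$ consists of arbitrary linear maps
\[
f_*\colon A_*\to B_*,\qquad f_\xi\colon A_\xi\to B_\xi,\qquad f^+_\xi\colon A_\xi\to B_*,\qquad f^-_\xi\colon A_*\to B_\xi.
\]
The morphisms from $A$ to $B$ form a set. The maps $f_*$ and $f_\xi$, which we call the diagonal part of $f$, compose in the obvious way, and
\[
(gf)^+_\xi=g_*f^+_\xi+g^+_\xi f_\xi,\qquad (gf)^-_\xi=g_\xi f^-_\xi+g^-_\xi f_*.
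\]
Thus the morphisms with zero diagonal part form an ideal of square zero. Componentwise sums and products are coproducts and products in $\cB$. An idempotent $e$ is conjugate to its diagonal part $e_0$ by the unit $ee_0+(1-e)(1-e_0)$, so idempotents split. Hence $\Ch(\cB)_{dw}$ is a WIC Frobenius category with products and coproducts.

A complex $X$ over $\cB$ has component complexes of vector spaces $X_*$ and $X_\xi$, and $X_\xi=0$ for all large $\xi$. Let $S_\xi$ and $S_*$ be the objects with $k$ in the indicated component and zero elsewhere, viewed as complexes in degree zero. Writing $(-)^\vee$ for the $k$-dual, we have short exact sequences of complexes
\begin{gather*}
0\to X_*\to\homcomplex(S_\xi,X)\to X_\xi\to0,\\
0\to X_*^\vee\to\homcomplex(X,S_\xi)\to X_\xi^\vee\to0.
\end{gather*}

For a proper class $\Gamma$ of ordinals, let $\cV_\Gamma$ consist of the complexes $X$ such that $X_*$ and all $X_\xi$ with $\xi\in\Gamma$ are exact. This class is thick and contains the contractible complexes. For any $X$ there is some $\xi\in\Gamma$ with $X_\xi=0$, and for this $\xi$ the two Hom complexes are $X_*$ and $X_*^\vee$. It follows that $X\in\cV_\Gamma$ if and only if $\homcomplex(S_\xi,X)$ is exact for all $\xi\in\Gamma$, if and only if $\homcomplex(X,S_\xi)$ is exact for all $\xi\in\Gamma$. So $\cV_\Gamma$ is both the right and the left $\Ext^1$-orthogonal of the class of all shifts of the $S_\xi$ with $\xi\in\Gamma$. Therefore $({}^\perp\cV_\Gamma,\cV_\Gamma)$ and $(\cV_\Gamma,\cV_\Gamma^\perp)$ are cotorsion pairs.

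Now let $\Gamma$ be the class of successor ordinals, let $\Gamma'$ be its complement, and put $\cV=\cV_\Gamma$. For $\xi\in\Gamma'$, all shifts of $S_\xi$ lie in $\cV$. So $\cV^\circ$ and ${}^\circ\cV$ are contained in $\cV_{\Gamma'}$. Thus $X_*$ is exact for every $X$ in $\cV$, in $\cV^\circ$ or in ${}^\circ\cV$, and hence for every extension of two such objects in $K(\cB)$. This fails for $X=S_*$. So $\cV$ is neither reflective nor coreflective. By Proposition~\ref{prop-localization} and its dual, neither cotorsion pair is complete.
\end{proof}

\begin{remark}
The hypothesis on pure acyclic complexes cannot be dropped from Corollary~\ref{cor-complexes} either, even for $R=\mathbb{Z}$. Let $\mathcal{D}$ be the class of abelian groups whose countable subgroups are free. It is closed under direct sums, and under products by the theorem of Baer and Specker. So the complexes homotopy equivalent to complexes over $\mathcal{D}$ form a bilocalizing, hence thick, subcategory of $K(\mathbb{Z})$. Modoi and \v{S}\v{t}ov\'{\i}\v{c}ek showed that it is not coreflective~\cite[Theorem~3]{MS}. We do not know whether condition (5) of Theorem~\ref{thm-main} implies (1) for every thick class in $\Ch(R)_{dw}$ containing the contractible complexes.
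\end{remark}

\end{document}
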